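# Homotopy representations arising from the half cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a finite Coxeter group, let $k\ge3$, and let $M$ be the complement of the real $k$-parabolic arrangement of $W$. In type $A$ this is the $k$-equal arrangement, whose first nonzero reduced homology representation Green identified with one coming from the half cube. We prove that the cohomology ring of $M$ is Koszul over every field. For $k=3$, we deduce a presentation of the graded Lie ring of $\pi_1(M)$, and show that the lower central quotients are torsion free and satisfy the lower central series formula. This real analogue of the theorems of Kohno and Falk–Randell holds in every Coxeter type, although the complex statement fails in type $D_4$. For $k\ge4$, the same presentation describes the integral loop space homology and the rational homotopy groups. We compute the characters of $W$ on the lower central quotients and on the rational homotopy groups. In type $A$, the half cube characters determine them all.

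## 1. Introduction

The $k$-equal arrangement consists of the points of $\mathbb R^n$ at which some $k$ coordinates coincide. The topology of its complement $M_{n,k}$ gives lower bounds for decision trees [7]. The homology was found by Björner and Welker [8], and its characters by Peeva, Reiner and Welker [23]. Green [16, Theorem 4.7] showed that, as a complex representation of $\mathfrak S_n$, the group $H_{k-2}(M_{n,k})$ agrees with $H_{k-1}(C_{n,k})$, where $C_{n,k}$ is the $n$-dimensional half cube with its open half cube shaped faces of dimension at least $k$ deleted.

The arrangement has a counterpart for each finite reflection group $W$. The *$k$-parabolic arrangement* of Barcelo, Severs and White [3] consists of the fixed spaces of the irreducible parabolic subgroups of rank $k-1$. We write $M_{W,k}$ for its complement. The group $\pi_1(M_{W,3})$ is a real version of the pure Artin group [18], and is also the discrete fundamental group, or $A$-group, of the Coxeter complex [3]. In type $A$ it is called the pure twin group, or the group of planar pure braids.

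For the ordinary pure braid group, homology controls the lower central series. Kohno [19] and Falk and Randell [12] showed that its quotients are free abelian, with ranks $\phi_j$ given by the *LCS formula*
$$\prod_{j\ge1}(1-t^j)^{\phi_j}=\sum_i b_i(-t)^i,$$
where the $b_i$ are the Betti numbers. Shelton and Yuzvinsky [27] explained this by Koszul duality. The formula fails for the complexified arrangement of type $D_4$ [13].

We show that over the real numbers there are no exceptions. The cohomology of $M_{W,k}$ is always Koszul (Theorem 4.1), and its Koszul dual is the enveloping algebra of a Lie algebra whose presentation can be read off from the permutahedron. For $k=3$, this is the graded Lie ring of the fundamental group, and the LCS formula holds (Theorem 4.3). For $k\ge4$, it is rationally the homotopy Lie algebra (Theorem 4.5). We find the characters of all its homogeneous components (Theorem 4.6), and in type $A$ we express them through Green's characters (Theorem 4.7).

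The closest earlier work is as follows. In type $A$, Baryshnikov computed the cohomology ring ([4]; see also [10]), and Mostovoy [21] gave a minimal presentation of the pure twin group dual to Baryshnikov's basis. Our cocycles generalize Baryshnikov's. For arbitrary $W$, Severs and White [26] computed the additive homology, and our basis is indexed by their critical cells. What is new is that these cells form a flag complex, and that the cohomology ring degenerates to the corresponding face ring. The passage from Koszulness to homotopy follows established ideas [22, 25, 28], as does the use of Koszul duality to compute characters [2].

## 2. Coxeter groups and Koszul algebras

Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and simple roots $\alpha_s$. Adjacency and connectedness in $S$ refer to the Coxeter graph. For $K\subseteq S$, let $N(K)$ be the set of vertices outside $K$ that are adjacent to $K$, and let $K^\perp=S\setminus(K\cup N(K))$. Two subsets are *separated* if they are disjoint and no edge joins them. The descent set of $w$ is
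$$D(w)=\{s:\ell(ws)<\ell(w)\}=\{s:w\alpha_s<0\}.$$

**Lemma 2.1.** *Let $I\subseteq S$ have components $T_1,\dots,T_m$, and let $v$ be the shortest element of $vW_I$.*

(i) *Each $w\in vW_I$ is uniquely $vy_1\cdots y_m$ with $y_i\in W_{T_i}$. The lengths add, and $D(w)\cap T_i=D(y_i)$.*

(ii) *The map sending $w$ to the shortest element of $wW_I$ preserves the Bruhat order.*

*Proof.* See [6, §2.4 and Proposition 2.5.1]. ∎

**Lemma 2.2.** *If left cosets $C_1,\dots,C_m$ of standard parabolic subgroups meet pairwise, then they have a common element.*

*Proof.* This is well known. By induction and translation, we may assume that $C_1,\dots,C_{m-1}$ contain $1$, so that they are standard parabolic subgroups. The shortest element $v$ of $C_m$ is a prefix of every element of $C_m$. For $i<m$, it is therefore a prefix of an element of $C_i$, and so lies in $C_i$. ∎

A connected graded algebra $A$ over a field $\mathbb F$ is *Koszul* if $\operatorname{Tor}^A_p(\mathbb F,\mathbb F)$ is concentrated in internal degree $p$ for every $p$.

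**Lemma 2.3.**

(i) *The quotient of a polynomial or exterior algebra by a set of quadratic monomials is Koszul.*

(ii) *Suppose that $A$ has a multiplicative filtration by graded subspaces, finite in each degree. If $\operatorname{gr}A$ is Koszul, then so is $A$.*

*Proof.* Part (i) is due to Fröberg [14]. Part (ii) follows by filtering the bar complex; see [24, Chapter 4]. ∎

We need an integral form of the topological consequences of Koszulness, so we include a proof. Homology has integer coefficients unless otherwise indicated.

**Lemma 2.4.** *Let $d\ge1$, and let $Y$ be a finite connected CW complex, simply connected if $d>1$. Suppose that $H_*(Y)$ is free and concentrated in degrees divisible by $d$, and that $\bigoplus_iH^{id}(Y;\mathbb F)$, graded by $i$, is Koszul for every field $\mathbb F$. Put $V=H_d(Y)$. Let $U=\bigoplus_j U_j$ be the quotient of the tensor algebra $T(V)$ by the ideal generated by the image of the reduced coproduct $H_{2d}(Y)\to V\otimes V$.*

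(i) *Each $U_j$ is free abelian. For every homeomorphism $g$ of $Y$,*
$$\sum_j\operatorname{tr}(g,U_j)t^j=\Big(\sum_i\operatorname{tr}(g,H_{id}(Y))(-t)^i\Big)^{-1}.$$

(ii) *If $d>1$, then $H_*(\Omega Y)\cong U$ as rings, with $V$ in degree $d-1$.*

(iii) *If $d=1$ and $I$ is the augmentation ideal of $\mathbb Z[\pi_1Y]$, then the isomorphism $V\cong I/I^2$ extends to a ring isomorphism $U\cong\bigoplus_jI^j/I^{j+1}$.*

*Proof.* Consider the cobar complex of the coalgebra $H_*(Y)$. Its part of internal degree $j\ge1$ has terms
$$\bigoplus_{\substack{i_1+\dots+i_p=j\\ i_1,\dots,i_p\ge1}}H_{i_1d}(Y)\otimes\dots\otimes H_{i_pd}(Y),\qquad 1\le p\le j,$$
in total degree $jd-p$. The differential raises $p$ by one, and the last cokernel is $U_j$. By hypothesis, this finite complex of free abelian groups becomes exact for $p<j$ after tensoring with any field. The universal coefficient theorem shows that it is exact for $p<j$ over $\mathbb Z$, and that $U_j$ is free. The Hopf trace formula now gives (i).

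Let $\mathcal C$ be the normalized chain coalgebra on the singular simplices of $Y$ whose vertices lie at the base point. If $d>1$, require the same of their edges. Filter the cobar construction $\Omega\mathcal C$ by the ideals $F^p$ spanned by words of length at least $p$. The first page of the spectral sequence is the complex just considered. The second page therefore consists of the groups $U_j$, in column $j$ and total degree $j(d-1)$.

If $d>1$, the filtration is finite in each degree, and $H_*(\Omega\mathcal C)=H_*(\Omega Y)$ by Adams's theorem [1]. Later differentials raise the column and lower the total degree, so they vanish. Each total degree meets at most one nonzero column, and (ii) follows.

If $d=1$, then $H_0(\Omega\mathcal C)$ has a generator $[\gamma]$ for each nonconstant loop $\gamma$. With a suitable sign convention, the substitution $[\gamma]=\gamma-1$ turns the relation given by a $2$-simplex into $\gamma_{01}\gamma_{12}=\gamma_{02}$. These relations present $\pi_1Y$ as a monoid. Hence $H_0(\Omega\mathcal C)=\mathbb Z[\pi_1Y]$, and the image of $F^p$ is $I^p$.

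To avoid questions of convergence, fix $j$ and pass to $\Omega\mathcal C/F^{j+2}$. Its filtration is finite, and its second page is unchanged in columns $p\le j$. These columns vanish in total degree $1$, so no differential hits $U_j$. Thus $U_j\cong I^j/I^{j+1}$, by the map that multiplies $j$ elements of $I/I^2$. ∎

## 3. The permutahedron

The complement for a reducible group is the product of the complements for its factors, so from now on $W$ is irreducible. Fix $k\ge3$ and put $d=k-2$.

The *permutahedron* $\Pi$ is the convex hull of a regular $W$-orbit. Its faces correspond to the cosets $wW_J$; such a face has *type* $J$ and dimension $|J|$.

**Definition 3.1.** For $D\subseteq S$, let $\Delta_D$ be the simplicial complex of subsets of $D$ whose components all have at most $d$ elements. Let $X$ be the union of the faces of $\Pi$ whose types lie in $\Delta_S$.

**Theorem 3.2 ([26, §2]).** *The complex $X$ is homotopy equivalent to $M_{W,k}$.* ∎

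The equivalence is the usual retraction onto a complex of dual cells, so it is $W$-equivariant. We first recall the additive homology of $X$, in a form suited to our purposes. The next lemma is a case of a theorem of Davis [9].

**Lemma 3.3.** *We have $H_i(X)\cong\bigoplus_{w\in W}\widetilde H_{i-1}(\Delta_{D(w)})$. The character of $H_i(X)$ is*
$$\sum_{D\subseteq S}\operatorname{rank}\widetilde H_{i-1}(\Delta_D)\,\rho_D,\qquad\text{where}\quad\rho_D=\sum_{J\supseteq D}(-1)^{|J\setminus D|}\operatorname{sgn}\!\uparrow_{W_J}^W.$$

*Proof.* Put $\eta_J=\sum_{y\in W_J}(-1)^{\ell(y)}y$. The oriented faces of type $J$ span a module isomorphic to $\mathbb ZW\eta_J$. If the face $W_J$ is oriented by its simple roots in a fixed order, the boundary map becomes the alternating sum of the inclusions $\mathbb ZW\eta_J\subseteq\mathbb ZW\eta_{J\setminus s}$.

Let $b_w=w\eta_{D(w)}$. By unitriangularity with respect to length, the $b_w$ with $D(w)\supseteq J$ form a basis of $\mathbb ZW\eta_J$. The copies of a fixed $b_w$ therefore span a direct summand of the chain complex. This summand is the augmented chain complex of $\Delta_{D(w)}$, shifted by one, which proves the first assertion.

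The $b_w$ with $|D(w)|\ge m$ span the left ideal $\mathcal I_m=\sum_{|J|\ge m}\mathbb ZW\eta_J$. The quotient $\mathcal I_m/\mathcal I_{m+1}$ is the direct sum of the images $R_D$ of $\mathbb ZW\eta_D$, for $|D|=m$. Since $\mathbb ZW\eta_J$ is filtered by the $R_D$ with $D\supseteq J$, Möbius inversion shows that $R_D$ has character $\rho_D$. The induced filtration of the chain complex splits over $\mathbb Z$, so $H_i(X)$ is filtered by the modules $R_D\otimes\widetilde H_{i-1}(\Delta_D)$. ∎

By the classification, the Coxeter graph consists of a path $1,2,\dots,r$, which we call the *spine*, and possibly one more vertex $0$. This vertex is joined only to a spine vertex $c$, where $c=2$ in type $D$ and $c=3$ in type $E$. A *block* is a set of $d$ consecutive spine vertices.

**Definition 3.4.** Let $K$ be a union of pairwise separated blocks $K_1<\dots<K_m$, where $m\ge0$, and put $K_0=\emptyset$. We call $K$ *admissible for* $D\subseteq S$ if

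(a) $K\subseteq D\subseteq K\cup N(K)$, and

(b) each $K_i$ has an *anchor*: a vertex $a_i\in D\cap N(K_i)$ with $a_i<\min K_i$ and $a_i\notin N(K_{i-1})$.

An anchor of $K_i$ is either the preceding spine vertex or, if $c\in K_i$, the vertex $0$. Since $K_1$ has an anchor, $\max K_1\ge2$. For $i\ge2$ we thus have $\min K_i\ge4>c$, so $0\notin N(K_i)$. It follows that the connected sets $K_i\cup\{a_i\}$ are pairwise separated.

Together with Lemma 3.3, the next lemma recovers the description of the Betti numbers in [26].

**Lemma 3.5.** *The group $\widetilde H_{i-1}(\Delta_D)$ is free. Its rank is the number of admissible sets for $D$ of size $i$.*

*Proof.* We use induction on $|D|$, the case $D=\emptyset$ being clear. The vertex $a=\min D$ has at most one neighbour in $D$. The simplices outside the closed star of $a$ in $\Delta_D$ are therefore the sets $K_1\sqcup\tau$, where $K_1\subseteq D\setminus\{a\}$ is a block adjacent to $a$, and
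$$\tau\in\Delta_{D'},\qquad D'=D\setminus(K_1\cup N(K_1)).$$
Deleting a vertex of $K_1$ from such a simplex gives a simplex of the star. As the star is contractible,
$$\widetilde H_{i-1}(\Delta_D)\cong\bigoplus_{K_1}\widetilde H_{i-d-1}(\Delta_{D'}).$$

It remains to match the admissible sets. If $K$ is admissible for $D$, then $a$ is smaller than every vertex of $K$ and is adjacent to its first block $K_1$. Moreover, $K\setminus K_1$ is admissible for $D'$.

Conversely, let $K_1$ be as above and let $K'$ be admissible for $D'$. A vertex of $D'$ can precede $K_1$ only if $a=0$ and $\min K_1=3$. That vertex is then $1$, and it is isolated in $D'$. This is impossible, because a set with an isolated vertex has no admissible set. Hence $K'$ lies after $K_1$, and $K_1\cup K'$ is admissible for $D$. ∎

We now introduce the objects that govern the cup product.

**Definition 3.6.** A *wall* is a pair $p=(K,C)$, where $K$ is a block and $C$ is a left coset of $W_{S\setminus N(K)}=W_K\times W_{K^\perp}$. A set $\mathbf p$ of walls $p_i=(K_i,C_i)$ *crosses* if the $K_i$ are pairwise separated and $\bigcap_iC_i\ne\emptyset$.

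In that case put $K=\bigcup_iK_i$. The intersection is a coset of $W_{S\setminus N(K)}$. By Lemma 2.1, it contains a unique element $w=w(\mathbf p)$ with
$$K\subseteq D(w)\subseteq K\cup N(K).$$
We call $\mathbf p$ *basic* if it crosses and $K$ is admissible for $D(w(\mathbf p))$. A wall $p$ is basic if $\{p\}$ is.

Basic sets correspond bijectively to pairs $(w,K)$ with $K$ admissible for $D(w)$. By Lemmas 3.3 and 3.5, $H_*(X)$ is free and concentrated in degrees divisible by $d$, and the rank of $H_{md}(X)$ is the number of basic sets of $m$ walls. We always number crossing walls so that $K_1<\dots<K_m$.

**Lemma 3.7.** *Every member of a basic set is a basic wall.*

*Proof.* Let $w=w(\mathbf p)$ and $u=w(\{p_i\})$, and let $a\in D(w)$ be an anchor of $K_i$. By Lemma 2.1, $w=uy$ with $y\in W_{K_i^\perp}$. Since $a\notin K_i^\perp$, we have
$$y\alpha_a=\alpha_a+\sum_{s\in K_i^\perp}c_s\alpha_s,\qquad c_s\ge0.$$
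The root $w\alpha_a$ is negative, and the roots $u\alpha_s$ for $s\in K_i^\perp$ are positive. Hence $u\alpha_a=w\alpha_a-\sum c_su\alpha_s$ is negative, and $a\in D(u)$. ∎

The following flag property is the key step.

**Lemma 3.8.** *If all subsets of size one or two of a set $\mathbf p$ of walls are basic, then $\mathbf p$ is basic.*

*Proof.* By Lemma 2.2, $\mathbf p$ crosses. Put $w=w(\mathbf p)$ and fix $i$. Let $\mathbf p'=\{p_1\}$ if $i=1$, and $\mathbf p'=\{p_{i-1},p_i\}$ otherwise. Let $K'$ be the union of the blocks of $\mathbf p'$, and put $u=w(\mathbf p')$. By hypothesis, $K_i$ has an anchor $a\in D(u)$. It suffices to show that $a\in D(w)$.

We have $w=uy$ with $y\in W_{S\setminus N(K')}$. Let $T$ be a component of $S\setminus N(K')$ adjacent to $a$. If $T=K_i$, then $T$ is contained in both $D(u)$ and $D(w)$.

If $T\ne K_i$, then $a$ is the spine vertex preceding $K_i$, and $T\ne K_{i-1}$ by the definition of an anchor. Let $G$ be the set of spine vertices strictly between $K_{i-1}$ and $K_i$, or before $K_1$ if $i=1$. Then $T\subseteq G\cup\{0\}$, and $0\in T$ is possible only if $c\in G$. Consequently $T$ is disjoint from $K_j\cup N(K_j)$ for every $j$, and so from both $D(u)$ and $D(w)$.

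In either case, Lemma 2.1 (i) shows that $u$ and $w$ have the same $W_T$-component. Thus $y$ is a product of generators that are neither equal nor adjacent to $a$. It follows that $w\alpha_a=u\alpha_a<0$, as required. ∎

Let $p=(K,C)$ be a wall. The face $C$ is a product of polytopes of types $K$ and $K^\perp$, so its faces of type $K$ are parallel. Orient them compatibly, and let $x_p$ be the $d$-cochain taking the value $1$ on these faces and $0$ on all others.

A $(d+1)$-face of $X$ containing one of these faces has type $K\cup\{s\}$ with $s\in K^\perp$. It is therefore a prism inside $C$, whose two ends contribute with opposite signs. So $x_p$ is a cocycle, and we use the same symbol for its class in $H^d(X)$. For a multiset $\mathbf q$ of walls, let $x_{\mathbf q}$ be the product of the corresponding classes in some fixed order.

Define the *weight* of a wall by
$$\operatorname{wt}(K,C)=|W|\cdot\min K+\min_{v\in C}\ell(v),$$
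and extend it additively to multisets.

Given a basic set $\mathbf p$ of $m$ walls, choose anchors $a_i$, and put $J_i=K_i\cup\{a_i\}$ and $F_i=w(\mathbf p)W_{J_i}$. Since the $J_i$ are pairwise separated, the $F_i$ span a face $F_1\times\dots\times F_m$ of $\Pi$. The product of $d$-spheres $\partial F_1\times\dots\times\partial F_m$ lies in $X$. Let $z_{\mathbf p}\in H_{md}(X)$ be its class.

**Lemma 3.9.** *Let $\mathbf p$ be a basic set and $\mathbf q$ a multiset of walls, both of size $m$. Then $\langle x_{\mathbf p},z_{\mathbf p}\rangle=\pm1$. If $\mathbf q\ne\mathbf p$ and $\operatorname{wt}\mathbf q\ge\operatorname{wt}\mathbf p$, then $\langle x_{\mathbf q},z_{\mathbf p}\rangle=0$.*

*Proof.* Put $w=w(\mathbf p)$. Because $W_{J_i}\cap W_{S\setminus N(K_i)}=W_{K_i}$, exactly one facet of $F_i$ of type $K_i$ lies in $C_i$. Hence $\langle x_{p_i},\partial F_i\rangle=\pm1$.

Suppose that $q=(K,C)\ne p_i$ and $\langle x_q,\partial F_i\rangle\ne0$. We claim that $\operatorname{wt}q<\operatorname{wt}p_i$. Certainly $K\subset J_i$. If $K\ne K_i$, then $a_i\in K$, so $\min K<\min K_i$ and the claim holds. If $K=K_i$, then $C\ne C_i$ and $C$ contains some $v\in wW_{J_i}$. Since $J_i\subseteq D(w)$, we have $v\le w$ in the Bruhat order, and the claim follows from Lemma 2.1 (ii).

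By the Künneth theorem,
$$\langle x_{q_1}\cdots x_{q_m},z_{\mathbf p}\rangle=\sum_{\sigma\in\mathfrak S_m}\pm\prod_i\langle x_{q_{\sigma(i)}},\partial F_i\rangle.$$
If $\operatorname{wt}\mathbf q\ge\operatorname{wt}\mathbf p$, the claim shows that a nonzero term requires $q_{\sigma(i)}=p_i$ for all $i$. There is one such term if $\mathbf q=\mathbf p$, and none otherwise. ∎

## 4. Main results

**Theorem 4.1.** *Let $k\ge3$.*

(i) *As $\mathbf p$ ranges over the basic sets, the $x_{\mathbf p}$ form a basis of $H^*(M_{W,k})$ and the $z_{\mathbf p}$ form a basis of $H_*(M_{W,k})$.*

(ii) *For every field $\mathbb F$, the algebra $\bigoplus_iH^{id}(M_{W,k};\mathbb F)$, graded by $i$, is Koszul.*

*Proof.* Order the basic sets by weight. By Lemma 3.9, the matrix $(\langle x_{\mathbf q},z_{\mathbf p}\rangle)$ is triangular with diagonal entries $\pm1$. Its size is the rank of the free abelian group $H_*(X)$, and (i) follows.

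Let $\mathbf q$ be a multiset of walls that is not a basic set, and write $x_{\mathbf q}=\sum c_{\mathbf p}x_{\mathbf p}$. If $\mathbf p$ has least weight subject to $c_{\mathbf p}\ne0$, then $\langle x_{\mathbf q},z_{\mathbf p}\rangle=\pm c_{\mathbf p}\ne0$. Lemma 3.9 then gives $\operatorname{wt}\mathbf q<\operatorname{wt}\mathbf p$. So $x_{\mathbf q}$ is a combination of basis elements of strictly greater weight.

The spans of the basis elements of weight at least $e$, for $e\ge0$, therefore form a multiplicative filtration. In the associated graded algebra $A$ over $\mathbb F$, a product of basic walls vanishes unless they form a basic set. By Lemma 3.7, the basic walls generate $A$.

Let $A'$ be the polynomial algebra (if $d$ is even) or exterior algebra (if $d$ is odd) on the basic walls, modulo all $x_p^2$ and all $x_px_q$ with $\{p,q\}$ not basic. We have a surjection $A'\to A$. By Lemma 3.8, the nonzero monomials of $A'$ are indexed by basic sets, so their images are linearly independent. Thus $A'\cong A$, and Lemma 2.3 proves (ii). ∎

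**Definition 4.2.** Let $L=\bigoplus_{j\ge1}L_j$ be the Lie algebra, graded by bracket length, with a generator $\tau_F$ for each $(k-1)$-face $F$ of $\Pi$ of connected type, and the following relations. Fix orientations of the faces, and let $[G:F]$ denote the incidence numbers.

(a) For each $k$-face $G$, we have $\sum_F[G:F]\,\tau_F=0$.

(b) If $F$ and $F'$ share a vertex and have separated types, then $[\tau_F,\tau_{F'}]=0$.

For $k=3$, we regard $L$ as an ordinary Lie ring over $\mathbb Z$. For $k\ge4$, it is a graded Lie algebra over $\mathbb Q$ with generators in degree $k-3$. In both cases, let $U$ be the associative ring over $\mathbb Z$ with the same presentation, the brackets being graded commutators.

This ring is the ring $U$ of Lemma 2.4 for $Y=X$. Indeed, $\Pi$ is contractible and $X$ contains its $d$-skeleton. So $H_d(X)\cong H_{d+1}(\Pi,X)$ is generated by the classes $\tau_F=[\partial F]$, subject to (a). Each pair in (b) gives a class $[\partial F\times\partial F']\in H_{2d}(X)$ with reduced coproduct
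$$\tau_F\otimes\tau_{F'}-(-1)^{d-1}\tau_{F'}\otimes\tau_F,$$
and these classes span $H_{2d}(X)$ by Theorem 4.1 (i).

For $g\in W$, put $P(g;t)=\sum_i\operatorname{tr}(g,H_{id}(X))t^i$. Lemmas 3.3 and 3.5 give
$$P(g;t)=\sum_{D\subseteq S}n_D(t)\rho_D(g),\qquad n_D(t)=\sum_{K\text{ admissible for }D}t^{|K|/d}.\tag{1}$$

**Theorem 4.3.** *Let $k=3$. Let $\pi=\pi_1(M_{W,3})$, with lower central series $\pi=\gamma_1\supseteq\gamma_2\supseteq\cdots$ and augmentation ideal $I\subset\mathbb Z\pi$.*

(i) *There are $W$-equivariant isomorphisms*
$$L\cong\bigoplus_j\gamma_j/\gamma_{j+1},\qquad U\cong\bigoplus_jI^j/I^{j+1}.$$

(ii) *Each $\gamma_j/\gamma_{j+1}$ is free abelian, and the ranks $\phi_j$ satisfy*
$$\prod_{j\ge1}(1-t^j)^{\phi_j}=P(1;-t).$$

*Proof.* The second isomorphism follows from Theorem 4.1 and Lemma 2.4 (iii).

For each prime field $\mathbb F$, the enveloping algebra of $L\otimes\mathbb F$ is $U\otimes\mathbb F$. The Poincaré–Birkhoff–Witt theorem and Lemma 2.4 (i) give
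$$\prod_j(1-t^j)^{\dim(L_j\otimes\mathbb F)}=P(1;-t).$$
So $\dim(L_j\otimes\mathbb F)$ is independent of $\mathbb F$, and the finitely generated group $L_j$ is free. The same theorem over $\mathbb Z$ now shows that $L\to U$ is injective.

We have $L_1=H_1(X)=\gamma_1/\gamma_2$. The two classes in a relation (b) lie on a torus, so they have commuting representatives in $\pi$. This gives a surjection $L\to\bigoplus_j\gamma_j/\gamma_{j+1}$. Its composite with the natural map to $\bigoplus_jI^j/I^{j+1}\cong U$ is the injection above, so it is an isomorphism.

Finally, $W$ acts on $\pi$ by outer automorphisms, and hence on both graded objects. The isomorphisms are equivariant because they are so on generators. ∎

**Corollary 4.4.** *The group $\pi$ is residually torsion-free nilpotent. For every prime $p$, its pro-$p$ completion $\widehat\pi_p$ satisfies $H^*(\widehat\pi_p;\mathbb F_p)\cong H^*(\pi;\mathbb F_p)$.*

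*Proof.* The first assertion follows from a standard argument with cube complexes. For $k=3$, the complex $X$ is cubical with flag links, and so is nonpositively curved and aspherical. Label the edge $\{w,ws\}$ by $wsw^{-1}$ and orient it by increasing length. This defines a map to the Salvetti complex of the right-angled Artin group generated by the reflections, in which two generators commute when they do so in $W$.

The edges at a vertex have distinct labels, and they span a cube exactly when their labels commute pairwise. The map is thus a local isometry, and is injective on fundamental groups [17]. Right-angled Artin groups are residually torsion-free nilpotent [11].

By [25, §1], an augmented algebra with Koszul cohomology has the same cohomology as its pronilpotent completion. Since $X$ is aspherical, Theorem 4.1 lets us apply this to $\mathbb F_p\pi$. ∎

**Theorem 4.5.** *Let $k\ge4$. Then $H_*(\Omega M_{W,k})\cong U$, and $L$ is the rational homotopy Lie algebra of $M_{W,k}$. In particular, there are isomorphisms of $W$-modules*
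$$\pi_{j(k-3)+1}(M_{W,k})\otimes\mathbb Q\cong L_j\qquad(j\ge1),$$
*and all other homotopy groups are finite.*

*Proof.* The complex $X$ contains the $2$-skeleton of $\Pi$, so it is simply connected, and Lemma 2.4 (ii) applies. The generators are primitive for degree reasons. Hence $H_*(\Omega X;\mathbb Q)$ is, as a Hopf algebra, the enveloping algebra of $L$. By the Milnor–Moore theorem [20], its Lie algebra of primitive elements is both $L$ and $\pi_*(\Omega X)\otimes\mathbb Q$. Equivariance holds on generators, and the homotopy groups of a simply connected finite complex are finitely generated. ∎

**Theorem 4.6.** *Let $k\ge3$ and $\varepsilon=(-1)^{k-1}$. Define class functions $\psi_m$ on $W$ by*
$$-\log P(g;-t)=\sum_{m\ge1}\psi_m(g)\frac{t^m}{m}.$$
*Then the character of $W$ on $L_j$ is*
$$\lambda_j(g)=\frac1j\sum_{e\mid j}\mu(e)\,\varepsilon^{\,j+j/e}\,\psi_{j/e}(g^e).$$

*Proof.* The component $L_j$ is odd exactly when $\varepsilon^j=-1$. By Lemma 2.4 (i) and the graded Poincaré–Birkhoff–Witt theorem over $\mathbb Q$,
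$$\prod_j\det(1-t^jg\mid L_j)^{-\varepsilon^j}=P(g;-\varepsilon t)^{-1}.$$
Taking logarithms gives $\varepsilon^m\psi_m(g)=\sum_{j\mid m}j\,\varepsilon^j\lambda_j(g^{m/j})$. Möbius inversion completes the proof. ∎

We now return to the half cube. Let $\operatorname{ch}$ be the Frobenius characteristic, let $h_m$ and $e_m$ be the complete and elementary symmetric functions, and put
$$\mathsf H=\sum_{m\ge0}h_m,\qquad\beta_k=\sum_{n\ge k}\operatorname{ch}H_{k-1}(C_{n,k};\mathbb C).$$
Here $C_{3,3}$ is the boundary of a tetrahedron, and contributes the sign character.

**Theorem 4.7.** *For $W=\mathfrak S_n$, the characteristic of $P(\,\cdot\,;t)$ is the component of degree $n$ of*
$$\frac{\mathsf H^2}{\mathsf H-t\beta_k}.$$
*Consequently Theorem 4.6 expresses, in terms of half cube characters, the characters of all lower central quotients of the pure twin groups and of all rational homotopy groups of $M_{n,k}$ for $k\ge4$.*

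*Proof.* The homology characters are known [23]; we derive this form of them from (1). A subset $D\subseteq S$ corresponds to a composition of $n$, in which a part $m$ is a run of $m-1$ consecutive generators. The polynomial $n_D(t)$ is multiplicative over the parts. By the recursion in Lemma 3.5, a part $m$ contributes $\omega_m=t^i$ if $m\in\{ik,ik+1\}$, and $\omega_m=0$ if there is no such $i$. Thus $\omega=\sum_{m\ge1}\omega_mx^m$ satisfies
$$1+\omega=\frac{1+x}{1-tx^k}.$$

In (1), the coefficient of $\operatorname{sgn}\!\uparrow_{W_J}^W$ is $\sum_{D\subseteq J}(-1)^{|J\setminus D|}n_D(t)$. This is multiplicative over the parts of $J$, and a part $m$ contributes the coefficient $c_m$ of $x^m$ in $\omega/(1+\omega)$. Summing over $n$ gives
$$\Big(1-\sum_{m\ge1}c_me_m\Big)^{-1}=(\mathsf H^{-1}-t\theta)^{-1},\qquad\theta=e_k-e_{k+1}+e_{k+2}-\cdots.$$
The coefficient of $t$ is $\mathsf H^2\theta$. By Green's isomorphism $H_{k-2}(M_{n,k};\mathbb C)\cong H_{k-1}(C_{n,k};\mathbb C)$ [16, Theorem 4.7], this equals $\beta_k$. Substituting $\theta=\beta_k/\mathsf H^2$ gives the formula. ∎

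**Remark 4.8.** For the pure twin group on seven strands, $P(1;t)=1+351t+350t^2$. Its first three lower central quotients are therefore free abelian of ranks $351$, $61075$ and $14291550$. Genevois [15] showed that this group is not a right-angled Artin group, so Theorem 4.3 is not a case of the known result [11] for such groups.

**Remark 4.9.** Green's theorem extends the action of $\mathfrak S_n$ on $L_1\otimes\mathbb C$ to $W(D_n)$. We do not claim that this larger group acts on the Lie algebra. For $k\ge4$, we have also not determined the torsion in the homotopy groups.
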